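\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\BL}{\mathfrak{BL}}
\newcommand{\gen}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[The universal homogeneous Banach lattice]{A Short Construction of the Separable Universal Homogeneous Banach Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tursi's theorem that the finitely generated Banach lattices form a metric Fra\"iss\'e class, whose limit $\BL$ is a separable, approximately ultra-homogeneous Banach lattice containing an isometric copy of every separable Banach lattice. One explicit seminorm yields both the Amalgamation Property for all Banach lattices and a formula for the distance between generating tuples. The Polish Property follows from this formula. Apart from the definitions, we need from Banach lattice theory only the functional calculus for positively homogeneous functions.
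\end{abstract}

\maketitle

\parindent=0pt
\parskip=4pt

\section{Introduction}

This note concerns the universal homogeneous Banach lattice discovered by Tursi \cite{tursi}. We give a new proof of its existence, in which the lattice-theoretic work is reduced to the computation of one seminorm.

The model for this lattice is the Gurarij space, whose uniqueness was proved by Lusky \cite{lusky} and, more simply, by Kubi\'s and Solecki \cite{ks}. Ben Yaacov \cite{by} obtained it as the Fra\"iss\'e limit of the finite dimensional normed spaces. For that class the Fra\"iss\'e axioms are easy to check. An amalgam is a quotient of an $\ell_1$-sum, and by a formula of Henson recorded in \cite{by}, the Fra\"iss\'e distance between two tuples $a$ and $b$ is
\begin{equation}\label{e:henson}
\sup_{\sum|s_k|=1}\Big|\,\big\|\textstyle\sum s_ka_k\big\|-\big\|\sum s_kb_k\big\|\,\Big|.
\end{equation}

Tursi \cite[Theorem 4.1]{tursi} proved that the finitely generated Banach lattices also form a Fra\"iss\'e class. Its limit $\BL$ is universal for separable Banach lattices and approximately ultra-homogeneous. It is also the only separable Banach lattice in which embeddings of finitely generated lattices extend to larger finitely generated lattices, up to an arbitrarily small error on the generators. We prove all of these statements (Theorems \ref{t:main} and \ref{t:direct}), together with the Amalgamation Property for arbitrary Banach lattices (Corollary \ref{c:ap}). We do not revisit the further structural results on $\BL$ in \cite{tursi}.

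We know of two earlier proofs of the Amalgamation Property. Tursi first amalgamates polyhedral finite dimensional lattices inside a tensor product. The general case then follows by way of finitely branchable sublattices of biduals, quotients of sequence lattices and transfinite induction. Avil\'es and Tradacete \cite{at} independently form a push-out from a free Banach lattice and reduce the problem to $L_1$-spaces, where they apply theorems of Kakutani, Maharam, Iwanik and Kellerer. Recent work on push-outs and free products \cite{gltt,mt1} quotes their theorem. For vector lattices without a norm there is a proof by prime ideals, going back to Pierce; see \cite{mt2}. Amalgamation alone does not give a separable limit, since the space of generating tuples must also be separable and complete. In \cite{tursi}, separability is deduced from the universality of $C(\Delta,L_1[0,1])$, a theorem of Leung, Li, Oikhberg and Tursi \cite{llot}, and completeness from an infinite array of amalgamations.

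Our proof uses none of these tools. We replace the linear forms in \eqref{e:henson} by the positively homogeneous $1$-Lipschitz functions $h$, and set
\[
D(a,b)=\sup_h\big|\,\|h(a)\|-\|h(b)\|\,\big|.
\]
We show that any two Banach lattices can be glued so that given families $a$ and $b$ end up within distance $D(a,b)$ of each other (Theorem \ref{t:glue}). The case $D(a,b)=0$ is amalgamation. For $n$-tuples, the theorem identifies the space of tuples with a subset of $C(\Lambda)$ for a compact metric space $\Lambda$, and this gives separability and completeness.

Several ingredients have precedents. The use of a largest lattice seminorm subject to constraints appears in Troitsky's construction of free Banach lattices \cite{troitsky}, in the finite dimensional amalgam of \cite{tursi}, and in the free product norm of \cite{mt1}. To compute our seminorm we eliminate the variables of one lattice by taking an infimum. This is McShane's formula \cite{mcshane}, used as in Kantorovich--Rubinstein duality \cite{villani}. It produces an interpolant, and the link between interpolation and amalgamation is classical in algebraic logic \cite{metcalfe}. What appears to be new is Theorem \ref{t:glue}, its proof, and the resulting lattice version of \eqref{e:henson}.

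\section{Preliminaries}

All lattices are real. A \emph{homomorphism} is a linear map preserving the lattice operations, an \emph{embedding} is an isometric homomorphism, and an \emph{isometry} is a surjective embedding. We write $\gen{a}$ for the closed sublattice generated by a family $a$. For $n$-tuples in the same Banach lattice, put
\[
d(a,b)=\max_{k\le n}\|a_k-b_k\|,\qquad \rho(a,b)=\Big\|\bigvee_{k\le n}|a_k-b_k|\Big\|.
\]
These are metrics, and $d\le\rho\le nd$.

A seminorm $p$ on a vector lattice $V$ is a \emph{lattice seminorm} if $|u|\le|v|$ implies $p(u)\le p(v)$. In that case the completion $V_p$ of $V/\ker p$ is a Banach lattice, and the canonical map $Q:V\to V_p$ is a homomorphism with $\|Qu\|=p(u)$.

For a set $I$, let $H(I)$ be the vector lattice, under the pointwise order, of the functions $h:\R^I\to\R$ that depend on finitely many coordinates, are continuous, and satisfy $h(\alpha w)=\alpha h(w)$ for $\alpha\ge0$. Each such $h$ satisfies $|h(w)|\le C\max_{k\in F}|w_k|$ for some constant $C$ and some finite $F\subseteq I$. We use the Yudin--Krivine functional calculus.

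\begin{theorem}[{\cite[Theorem 1.d.1]{lt}}]\label{t:calculus}
For each family $a=(a_k)_{k\in I}$ in a Banach lattice $X$ there is a unique homomorphism $H(I)\to X$, written $h\mapsto h(a)$, that sends the $k$-th coordinate function to $a_k$ for all $k$.
\end{theorem}

The reference treats finite $I$. The general case follows because $H(I)$ is the directed union of the $H(F)$ with $F$ finite, and uniqueness makes the corresponding maps compatible. Since homomorphisms are positive, pointwise inequalities between functions give inequalities in $X$. By uniqueness, the calculus commutes with substitution of variables, and $T(h(a))=h(Ta)$ for every homomorphism $T$ of Banach lattices. In particular, $\|h(a)\|$ is unchanged by embeddings.

Let $\K$ be the class of finitely generated Banach lattices, regarded as metric structures with the norm and the linear and lattice operations. Let $\K_n$ be the class of $n$-tuples $a$, each taken together with $\gen a$. For $a,b\in\K_n$, let $d^\K(a,b)$ be the infimum of $d(ia,jb)$ over all embeddings $i,j$ of $\gen a,\gen b$ into a common member of $\K$. In the terminology of \cite{by}, $\K$ is a \emph{Fra\"iss\'e class} if the following hold.
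\begin{itemize}
\item \emph{Hereditary Property} (HP): finitely generated substructures of members of $\K$ lie in $\K$.
\item \emph{Joint Embedding Property} (JEP): any two members of $\K$ embed in a common member.
\item \emph{Near Amalgamation Property} (NAP): given embeddings $\phi_1,\phi_2$ of $\gen a$ into $B_1,B_2\in\K$ and $\varepsilon>0$, there are embeddings $\psi_1,\psi_2$ of $B_1,B_2$ into a common member of $\K$ with $d(\psi_1\phi_1a,\psi_2\phi_2a)<\varepsilon$. The \emph{Amalgamation Property} (AP) asks for $\psi_1\phi_1=\psi_2\phi_2$.
\item \emph{Polish Property} (PP): the pseudometric $d^\K$ is separable and complete on each $\K_n$.
\item \emph{Continuity Property} (CP): evaluating a predicate on entries of a tuple, and appending to a tuple the value of an operation on its entries, are $d^\K$-continuous maps.
\end{itemize}

A structure $M$ is \emph{approximately ultra-homogeneous} if for every finite tuple $a$ in $M$, embedding $\phi:\gen a\to M$ and $\varepsilon>0$, some automorphism $S$ of $M$ satisfies $d(Sa,\phi a)<\varepsilon$. Ben Yaacov's Fra\"iss\'e theorem \cite{by} states that a Fra\"iss\'e class is the class of finitely generated substructures of a separable approximately ultra-homogeneous structure. This structure, the \emph{limit}, is unique up to isomorphism. It contains a copy of every separable structure whose finitely generated substructures lie in the class.

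Section \ref{s:ap} contains the gluing theorem and the AP. Section \ref{s:bl} checks the remaining axioms, which completes the proof of Tursi's theorem. That proof quotes the general Fra\"iss\'e theorem, as \cite{tursi} does. Section \ref{s:direct} shows how to dispense with this as well.

\section{Gluing and amalgamation of Banach lattices}\label{s:ap}

\subsection{The gluing theorem}
Let $\Lambda(I)$ be the set of those $h\in H(I)$ with $|h(v)-h(w)|\le\sup_k|v_k-w_k|$ for all $v,w\in\R^I$. For families $a$ and $b$ indexed by $I$, possibly in different Banach lattices, define
\[
D(a,b)=\sup_{h\in\Lambda(I)}\big|\,\|h(a)\|-\|h(b)\|\,\big|.
\]

\begin{theorem}\label{t:glue}
Let $a=(a_k)_{k\in I}$ and $b=(b_k)_{k\in I}$ be families in Banach lattices $X$ and $Y$, and suppose that $\delta=D(a,b)$ is finite. Then there are a Banach lattice $Z$ and embeddings $i:X\to Z$ and $j:Y\to Z$ such that
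\[
\Big\|\bigvee_{k\in F}|ia_k-jb_k|\Big\|\le\delta\qquad\text{for every finite }F\subseteq I.
\]
\end{theorem}

\begin{proof}
Take one real variable $s_x$ for each $x\in X$ and a separate variable $t_y$ for each $y\in Y$. Let $V=H(X\sqcup Y)$, a lattice of functions of $(s,t)\in\R^X\times\R^Y$. Its sublattices $H(X)$ and $H(Y)$ consist of the functions of $s$ alone and of $t$ alone. Theorem \ref{t:calculus} gives surjective homomorphisms $\pi_X:H(X)\to X$ and $\pi_Y:H(Y)\to Y$ with $\pi_X(s_x)=x$ and $\pi_Y(t_y)=y$. For finite $F\subseteq I$ let
\[
r_F(s,t)=\max_{k\in F}|s_{a_k}-t_{b_k}|,
\]
where an empty maximum is $0$. For $u\in V$ define
\[
p(u)=\inf\big\{\|\pi_Xf\|+\|\pi_Yg\|+\lambda\delta\ :\ |u|\le f+g+\lambda r_F\big\},
\]
the infimum being over $f\in H(X)_+$, $g\in H(Y)_+$, $\lambda\ge0$ and finite $F\subseteq I$. It is finite because $|u|$ is bounded by a multiple of a finite sum of functions $|s_x|$ and $|t_y|$. It is absolutely homogeneous and increasing in $|u|$. It is subadditive because $\lambda r_F+\lambda'r_{F'}\le(\lambda+\lambda')r_{F\cup F'}$. Thus $p$ is a lattice seminorm, and $p(r_F)\le\delta$.

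We claim that
\begin{equation}\label{e:claim}
p(u)=\|\pi_Xu\|\qquad\text{for all }u\in H(X).
\end{equation}
The choice $f=|u|$, $g=0$, $\lambda=0$ gives $p(u)\le\|\pi_Xu\|$. For the converse, suppose that $|u|\le f+g+\lambda r_F$, and define
\[
h(w)=\inf_{t\in\R^Y}\Big(g(t)+\lambda\max_{k\in F}|w_k-t_{b_k}|\Big),\qquad w\in\R^I.
\]
This function is nonnegative and depends only on the coordinates in $F$. It vanishes at $0$, and rescaling $t$ shows that it is positively homogeneous. As an infimum of $\lambda$-Lipschitz functions it is $\lambda$-Lipschitz. Hence $h\in\lambda\Lambda(I)$, and so
\begin{equation}\label{e:compare}
\|h(a)\|\le\|h(b)\|+\lambda\delta.
\end{equation}
Moreover, for all $s$ and $t$,
\[
|u(s)|\le f(s)+h\big((s_{a_k})_k\big)\qquad\text{and}\qquad 0\le h\big((t_{b_k})_k\big)\le g(t).
\]
The first inequality comes from taking the infimum over $t$ in $|u|\le f+g+\lambda r_F$, since $u$ and $f$ do not depend on $t$. The second comes from using $t$ itself in the infimum defining $h$. Applying $\pi_X$ and $\pi_Y$, we get
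\[
|\pi_Xu|\le\pi_Xf+h(a)\ \text{ in }X,\qquad 0\le h(b)\le\pi_Yg\ \text{ in }Y.
\]
With \eqref{e:compare}, this yields
\[
\|\pi_Xu\|\le\|\pi_Xf\|+\|h(a)\|\le\|\pi_Xf\|+\|\pi_Yg\|+\lambda\delta,
\]
which proves \eqref{e:claim}. By symmetry, $p(u)=\|\pi_Yu\|$ for $u\in H(Y)$.

Let $Z=V_p$, with canonical map $Q$. By \eqref{e:claim} and its counterpart for $Y$, the formulas $i(\pi_Xu)=Qu$ for $u\in H(X)$ and $j(\pi_Yu)=Qu$ for $u\in H(Y)$ define embeddings of $X$ and $Y$ into $Z$. Finally, $\bigvee_{k\in F}|ia_k-jb_k|=Qr_F$, which has norm $p(r_F)\le\delta$.
\end{proof}

We may always replace $Z$ by the closed sublattice generated by $i(X)\cup j(Y)$. Then $Z$ is finitely generated if $X$ and $Y$ are. Likewise, for an infinite cardinal $\kappa$, it has density character at most $\kappa$ if $X$ and $Y$ do.

\subsection{The Amalgamation Property and the distance between tuples}

\begin{corollary}\label{c:ap}
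Let $\phi_1:E\to X$ and $\phi_2:E\to Y$ be embeddings of Banach lattices. Then there are a Banach lattice $Z$ and embeddings $i:X\to Z$, $j:Y\to Z$ with $i\phi_1=j\phi_2$. In particular, $\K$ has the AP.
\end{corollary}

\begin{proof}
Take $a=(\phi_1e)_{e\in E}$ and $b=(\phi_2e)_{e\in E}$. Embeddings preserve the norms $\|h(\cdot)\|$, so $D(a,b)=0$. Apply Theorem \ref{t:glue}.
\end{proof}

\begin{corollary}\label{c:distance}
For $a,b\in\K_n$, the number $D(a,b)$ is the minimum of $\rho(ia,jb)$ over all embeddings $i,j$ of $\gen a,\gen b$ into a common member of $\K$. Consequently $d^\K\le D\le n\,d^\K$ on $\K_n$.
\end{corollary}

\begin{proof}
Let $i,j$ be such embeddings and let $h\in\Lambda(\{1,\dots,n\})$. The Lipschitz condition is a pointwise inequality on $\R^{2n}$, so $|h(ia)-h(jb)|\le\bigvee_k|ia_k-jb_k|$. Hence $D(a,b)\le\rho(ia,jb)$. In particular $D(a,b)$ is finite, as both lattices embed in $\gen a\oplus_\infty\gen b$. Theorem \ref{t:glue} provides embeddings for which equality holds. The last assertion follows from $d\le\rho\le nd$.
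\end{proof}

\begin{remark}
The proof of \eqref{e:claim} uses only the one-sided estimate \eqref{e:compare}. If $\phi_2$ is an embedding and $\phi_1$ is just a contractive homomorphism, this estimate still holds with $\delta=0$. The same construction then gives an embedding $i$ and a contractive homomorphism $j$ with $i\phi_1=j\phi_2$. This is the stronger form of amalgamation in \cite[Theorem 4.4]{at}.
\end{remark}

\section{The Fra\"iss\'e limit $\BL$}\label{s:bl}

We can now prove Tursi's theorem.

\begin{theorem}\label{t:main}
The finitely generated Banach lattices form a Fra\"iss\'e class with the AP. Hence there is a separable Banach lattice $\BL$, unique up to isometry, that is approximately ultra-homogeneous and into which every separable Banach lattice embeds.
\end{theorem}

\begin{proof}
The HP holds by definition, and $A\oplus_\infty B$ witnesses the JEP. The CP holds because the norm, the distance and each operation are Lipschitz, with constants independent of the lattice. The AP is Corollary \ref{c:ap}. By Corollary \ref{c:distance}, the PP amounts to the separability and completeness of $(\K_n,D)$.

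Write $H=H(\{1,\dots,n\})$ and $\Lambda=\Lambda(\{1,\dots,n\})$, and let $\|h\|_\infty$ be the supremum of $|h|$ on $[-1,1]^n$. By the Arzel\`a--Ascoli theorem, $\Lambda$ is compact in this norm. The function $\mu(w)=\max_k|w_k|$ lies in $\Lambda$, and $|h|\le\|h\|_\infty\,\mu$ for $h\in H$. Thus
\begin{equation}\label{e:bound}
\|h(a)\|\le\|h\|_\infty\|\mu(a)\|\qquad(h\in H,\ a\in\K_n).
\end{equation}
It follows that $N_a(h)=\|h(a)\|$ defines a continuous function $N_a$ on $\Lambda$. By definition,
\[
D(a,b)=\|N_a-N_b\|_{C(\Lambda)}.
\]
Since $C(\Lambda)$ is separable, so is $(\K_n,D)$.

Now let $(a^m)$ be a $D$-Cauchy sequence in $\K_n$. Then $N_{a^m}$ converges uniformly to some $N\in C(\Lambda)$. In particular $\|\mu(a^m)\|$ is bounded, so by \eqref{e:bound}
\[
p(h)=\limsup_m\|h(a^m)\|
\]
is a finite lattice seminorm on $H$. Let $Q:H\to H_p$ be the canonical map, and let $a$ be the tuple of images of the coordinate functions. Uniqueness in Theorem \ref{t:calculus} gives $h(a)=Qh$. Hence $N_a=p|_\Lambda=N$, that is, $D(a^m,a)\to0$. This proves the PP.

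Let $\BL$ be the limit of $\K$. It is complete, and each axiom of normed lattices involves only finitely many elements, so it is a Banach lattice. Its stated properties are those given by the Fra\"iss\'e theorem.
\end{proof}

\section{A direct construction of $\BL$}\label{s:direct}

We now obtain $\BL$ from Theorem \ref{t:glue} and the separability of $(\K_n,D)$, without quoting the Fra\"iss\'e theorem. The arguments are the usual ones for such limits (compare \cite{by,ks}) and are included for completeness.

Say that a Banach lattice $M$ has the \emph{extension property} if, for every $B\in\K$, finite tuple $a$ in $B$, embedding $\phi:\gen a\to M$ and $\varepsilon>0$, there is an embedding $\psi:B\to M$ with $d(\psi a,\phi a)<\varepsilon$. This is the property by which $\BL$ is described in the introduction of \cite{tursi}.

\begin{theorem}\label{t:direct}
Up to isometry there is exactly one separable Banach lattice with the extension property. A separable Banach lattice has this property if and only if it is approximately ultra-homogeneous and every separable Banach lattice embeds into it.
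\end{theorem}

Write $c|n$ for the first $n$ entries of a tuple or sequence $c$. We use two facts freely: $D(a|n,b|n)\le D(a,b)$, and $D\le\rho$ for tuples in the same lattice. Consider the following condition on $M$.
\begin{itemize}
\item[$(*)$] Whenever $1\le n\le m$, $x\in M^n$, $c\in\K_m$, $D(c|n,x)<\varepsilon$ and $\eta>0$, there is $z\in M^m$ with $D(c,z)<\eta$ and $\rho(z|n,x)<\varepsilon$.
\end{itemize}

\begin{lemma}\label{l:exists}
Some separable Banach lattice satisfies $(*)$.
\end{lemma}

\begin{proof}
Fix countable $D$-dense sets $C_m\subseteq\K_m$. We build separable Banach lattices $\{0\}=M_0\subseteq M_1\subseteq\cdots$ with countable dense subsets $W_0\subseteq W_1\subseteq\cdots$. Given $M_l$ and $W_l$, list the countably many pairs $(c,x)$ with $c\in C_m$, $x\in W_l^n$ and $n\le m$. For each pair in turn, use Theorem \ref{t:glue} to glue $\gen c$ to the lattice built so far, along $c|n$ and $x$. Let $M_{l+1}$ be the completion of the resulting union. It is separable, and for each listed pair it contains a tuple $z$ with $D(c,z)=0$ and $\rho(z|n,x)\le D(c|n,x)$.

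Let $M$ be the completion of $\bigcup_lM_l$. Given the data in $(*)$ and $\gamma>0$, choose $c'\in C_m$ with $D(c,c')<\gamma$, and choose $x'$ in some $W_l^n$ with $\rho(x,x')<\gamma$. The tuple $z$ provided for $(c',x')$ satisfies $D(c,z)<\gamma$ and
\[
\rho(z|n,x)<D(c'|n,x')+\gamma<D(c|n,x)+3\gamma.
\]
For small $\gamma$ this gives $(*)$.
\end{proof}

\begin{lemma}\label{l:extend}
Condition $(*)$ is equivalent to the extension property. If it holds, the conclusion of the extension property is valid for every separable Banach lattice $B$.
\end{lemma}

\begin{proof}
Suppose that $M$ has the extension property, and take the data in $(*)$. By Theorem \ref{t:glue}, we may regard $\gen x$ and $\gen c$ as sublattices of some $B\in\K$ with $\rho(c|n,x)<\varepsilon$. Choose an embedding $\psi:B\to M$ with $\rho(\psi x,x)<\varepsilon-\rho(c|n,x)$. Then $z=\psi c$ is as required.

Conversely, assume $(*)$. Let $B$ be separable, $a\in B^n$, $\phi:\gen a\to M$ an embedding and $\varepsilon>0$. Extend $a$ to a dense sequence $c$ in $B$, and choose $\varepsilon_m>0$ with $\sum_{m\ge n}\varepsilon_m<\varepsilon$. Starting from $z^n=\phi a$, condition $(*)$ gives tuples $z^m\in M^m$, for $m\ge n$, with
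\[
D(c|m,z^m)<\varepsilon_m,\qquad\rho(z^{m+1}|m,z^m)<\varepsilon_m.
\]
They converge entrywise to a sequence $z$ in $M$ with $d(z|n,\phi a)<\varepsilon$. For fixed $l$ and large $m$,
\[
D(c|l,z|l)\le\varepsilon_m+\rho(z^m|l,z|l),
\]
so $D(c|l,z|l)=0$. Every lattice-linear expression $h$ is Lipschitz, and therefore $\|h(c)\|=\|h(z)\|$. Thus $h(c)\mapsto h(z)$ is a well defined isometric homomorphism on a dense sublattice of $B$. It extends to the required embedding $\psi$.
\end{proof}

\begin{lemma}\label{l:bf}
Let $M$ and $M'$ be separable Banach lattices with the extension property. For every finite tuple $a$ in $M$, embedding $\phi:\gen a\to M'$ and $\varepsilon>0$, there is an isometry $S$ of $M$ onto $M'$ with $d(Sa,\phi a)<\varepsilon$.
\end{lemma}

\begin{proof}
Fix dense sequences $(x_k)_{k\ge0}$ in $M$ and $(y_k)_{k\ge0}$ in $M'$, and numbers $\varepsilon_k>0$ with $3\sum_k\varepsilon_k<\varepsilon$. Lemma \ref{l:extend} gives an embedding $S_0:M\to M'$ with $d(S_0a,\phi a)<\varepsilon_0$. Let $F_0$ consist of $x_0$ and the entries of $a$.

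Given an embedding $S_k:M\to M'$ and a finite set $F_k\subseteq M$, put $G_k=S_kF_k\cup\{y_0,\dots,y_k\}$. Apply Lemma \ref{l:extend} to $S_k^{-1}$ on $\gen{S_kF_k}$ to get an embedding $T_k:M'\to M$, and then to $T_k^{-1}$ on $\gen{T_kG_k}$ to get an embedding $S_{k+1}:M\to M'$, such that
\[
\|T_kS_kx-x\|<\varepsilon_k\quad(x\in F_k),\qquad\|S_{k+1}T_ky-y\|<\varepsilon_k\quad(y\in G_k).
\]
Set $F_{k+1}=F_k\cup T_kG_k\cup\{x_{k+1}\}$. For $x\in F_k$,
\[
\|S_{k+1}x-S_kx\|\le\|S_{k+1}(x-T_kS_kx)\|+\|S_{k+1}T_kS_kx-S_kx\|<2\varepsilon_k.
\]
The sets $F_k$ increase and have dense union. Hence the $S_k$ converge pointwise to an embedding $S$, and $d(Sa,\phi a)<\varepsilon$. If $k\ge l$, then $T_ky_l\in F_{k+1}$, so $\|ST_ky_l-y_l\|\le2\sum_{m\ge k}\varepsilon_m$. Letting $k\to\infty$ shows that the closed range of $S$ contains every $y_l$. Thus $S$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:direct}]
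Existence follows from Lemmas \ref{l:exists} and \ref{l:extend}. Let $M$ be separable with the extension property. Taking $a=0$ in Lemmas \ref{l:extend} and \ref{l:bf} gives universality and uniqueness. Taking $M'=M$ in Lemma \ref{l:bf} gives approximate ultra-homogeneity.

Conversely, let $M$ be universal and approximately ultra-homogeneous, and let $B$, $a$, $\phi$, $\varepsilon$ be as in the extension property. Choose any embedding $\psi_0:B\to M$. Homogeneity, applied to $\phi\psi_0^{-1}$ on $\gen{\psi_0a}$, gives an automorphism $S$ with $d(S\psi_0a,\phi a)<\varepsilon$. Take $\psi=S\psi_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{at} A.~Avil\'es and P.~Tradacete, \emph{Amalgamation and injectivity in Banach lattices}, Int. Math. Res. Not. IMRN (2023); arXiv:2007.15261.

\bibitem{by} I.~Ben Yaacov, \emph{Fra\"iss\'e limits of metric structures}, J. Symb. Log. \textbf{80} (2015), 100--115; arXiv:1203.4459.

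\bibitem{gltt} E.~Garc\'ia-S\'anchez, D.~H.~Leung, M.~A.~Taylor and P.~Tradacete, \emph{Banach lattices with upper $p$-estimates: renorming and factorization}, arXiv:2601.11056.

\bibitem{ks} W.~Kubi\'s and S.~Solecki, \emph{A proof of uniqueness of the Gurari\u{\i} space}, Israel J. Math. \textbf{195} (2013), 449--456.

\bibitem{llot} D.~H.~Leung, L.~Li, T.~Oikhberg and M.~A.~Tursi, \emph{Separable universal Banach lattices}, Israel J. Math. \textbf{230} (2019), 141--152.

\bibitem{lt} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces II: Function Spaces}, Springer, 1979.

\bibitem{lusky} W.~Lusky, \emph{The Gurarij spaces are unique}, Arch. Math. (Basel) \textbf{27} (1976), 627--635.

\bibitem{mt1} G.~Mart\'inez-Fern\'andez and P.~Tradacete, \emph{Free products of Banach lattices}, arXiv:2605.28988.

\bibitem{mt2} G.~Mart\'inez-Fern\'andez and P.~Tradacete, \emph{Free products of vector and Banach lattices}, arXiv:2611.24528.

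\bibitem{mcshane} E.~J.~McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem{metcalfe} G.~Metcalfe, \emph{Interpolation and amalgamation}, arXiv:2512.00924.

\bibitem{troitsky} V.~G.~Troitsky, \emph{Simple constructions of $\mathrm{FBL}(A)$ and $\mathrm{FBL}[E]$}, Positivity \textbf{23} (2019), 1173--1178.

\bibitem{tursi} M.~A.~Tursi, \emph{A separable universal homogeneous Banach lattice}, Int. Math. Res. Not. IMRN (2023); arXiv:2008.06658.

\bibitem{villani} C.~Villani, \emph{Topics in Optimal Transportation}, Graduate Studies in Mathematics 58, Amer. Math. Soc., 2003.

\end{thebibliography}

\end{document}
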